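\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\LDS}{LDS}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\Bin}{Bin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Short proofs for monotone subsequences and\\ rare regions of pattern-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorems of Madras and Y{\i}ld{\i}r{\i}m on uniformly random pattern-avoiding permutations. For a pattern that begins with its largest entry, they showed that left-to-right maxima have positive density in every range of heights, and that the rare region above the diagonal is bounded by a strictly increasing Lipschitz curve. We obtain both results, with the same constants, from one inequality that counts the ways of inserting a single entry. We also give a brief derivation of their exact laws for the longest monotone subsequences of permutations avoiding two patterns of length 3. The only result on permutations that we use without proof is that Stanley--Wilf limits exist and are finite.
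\end{abstract}

\section{Introduction}

Let $S_n$ be the set of permutations $\sigma=\sigma_1\cdots\sigma_n$ of $[n]=\{1,\dots,n\}$. Given a pattern $\tau\in S_k$, where always $k\geq2$, let $S_n(\tau)$ consist of the members of $S_n$ that avoid $\tau$. Probability and expectation for a uniform element of $S_n(\tau)$ are written $\bP_n^\tau$ and $\E_n^\tau$. By theorems of Arratia \cite{A} and of Marcus and Tardos \cite{MT}, the numbers $s_n=|S_n(\tau)|$ have a finite growth rate, the Stanley--Wilf limit
\begin{equation}\label{eq.L}
 L=L(\tau)=\lim_{n\to\infty}s_n^{1/n}.
\end{equation}

Madras and Y{\i}ld{\i}r{\i}m \cite{MY} studied the monotone subsequences and the plots of such random permutations. We reprove their three principal results in full: the exact laws for pairs of patterns of length 3, the estimate on left-to-right maxima, and the description of the rare region. Their other results, such as those on alternating subsequences, are not treated here.

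Sections \ref{sec-intmono} and \ref{sec-intrare} give the background and compare our arguments with the earlier ones. Definitions are collected in Section \ref{sec-not}. The three results are stated and proved in Sections \ref{sec-pairs}, \ref{sec-long} and \ref{sec-rare} respectively.

\subsection{Longest monotone subsequences}\label{sec-intmono}

Write $\LIS_n(\sigma)$ and $\LDS_n(\sigma)$ for the greatest lengths of an increasing and of a decreasing subsequence of $\sigma\in S_n$. On all of $S_n$ these are typically of order $\sqrt n$, with a limit law found by Baik, Deift and Johansson \cite{BDJ}. Deutsch, Hildebrand and Wilf \cite{DHW} determined the limit laws when one pattern of length 3 is forbidden. Pairs of patterns of length 3 were settled in \cite{MY}, and pairs consisting of $312$ and a longer pattern were later studied in \cite{MaY}.

Our treatment of pairs (Theorem \ref{thm.pairs}) is a short arrangement of known ingredients. The structure of the classes goes back to Simion and Schmidt \cite{SS}. We combine it with the fact, found in Reifegerste \cite{Re}, that $\LDS_n$ is the number of ascending runs for every $132$-avoiding permutation. The distributions of ascents and descents on these classes appear in Bukata et al.\ \cite{Bu}.

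For a pattern of any length with $\tau_1=k$, it is shown in \cite{MY} that $\liminf\E_n^\tau(\LIS_n)/n\geq1/L$. Behind this is an exponential bound on the probability of having few left-to-right maxima in a given range of heights (Theorem \ref{thm.records}). That bound is also the substantial step in the theorem on rare regions, and it is the main object of our simplification.

The proof in \cite{MY} is modelled on Proposition 6.2 of Atapour and Madras \cite{AtM}. It cuts the range into blocks of a large fixed length, inserts a new maximum in every block, follows the displacement of the blocks, and bounds the number of preimages of the combined map by the inequality of arithmetic and geometric means. We keep the insertion operation of \cite{AtM} and the idea of comparing with the number of longer avoiders. However, we insert just one entry, at any height in the range, and let the range grow by one. The resulting permutations satisfy a condition of the same form as before, so the inequality obtained (Lemma \ref{lem.step}) can simply be iterated. No blocks or multiple insertions have to be analysed.

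Counting pairs of objects that differ by one local change is familiar from Kesten's work on self-avoiding walks \cite{K}. In recent related work, B\'ona \cite{B} inflates left-to-right minima to prove strict inequalities for Stanley--Wilf limits, and Kleiner and Mansour \cite{KM} count $1324$-avoiders with $o(n)$ right-to-left maxima.

\subsection{Rare regions}\label{sec-intrare}

Scale the plot $\{(i,\sigma_i):i\in[n]\}$ by $1/n$. Following \cite{MY}, call $(x,y)\in[0,1]^2$ \emph{rare} if
\[
 \limsup_{n\to\infty}\bP_n^\tau(\sigma_{i_n}=j_n)^{1/n}<1
 \quad\text{whenever } i_n,j_n\in[n] \text{ and } \Big(\frac{i_n}n,\frac{j_n}n\Big)\to(x,y).
\]
The remaining points of the square form the \emph{good region} $\G=\G(\tau)$.

Suppose that $\tau_1>\tau_k$. Atapour and Madras \cite{AtM} showed that there are rare points above the diagonal exactly when $\tau_1=k$. For monotone patterns, Madras and Pehlivan \cite{MP} computed the exact rates of decay. For every pattern with $\tau_1=k$, the theorem of \cite{MY} says that the upper boundary of $\G$ runs from $(0,0)$ to $(1,1)$ with slopes between $1/L$ and $L$ (Theorem \ref{thm.region}).

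The passage from left-to-right maxima to this boundary uses the same geometric ideas as \cite{MY}, namely direct sums and a reflection. We shorten it by describing $\G$ through limit points, which makes its closedness immediate, and by producing a whole triangle of good points with one direct sum.

\subsection{Notation and terminology}\label{sec-not}

An \emph{occurrence} of $\tau$ in $\sigma$ is a subsequence of $\sigma$ whose entries are ordered like those of $\tau$, and $\sigma$ \emph{avoids} $\tau$ if there is none. For a set $T$ of patterns, $S_n(T)=\bigcap_{\tau\in T}S_n(\tau)$. The members of $S_n(\tau)$ with a property $\mathcal P$ form the set $S_n(\tau;\mathcal P)$.

The entry $\sigma_i$ has \emph{location} $i$ and \emph{height} $\sigma_i$. It is a left-to-right maximum, or \emph{record} for short, if no larger entry precedes it. We write $\LR_n[I]$ for the number of records with height in $I$. A \emph{run} is a maximal increasing sequence of adjacent entries.

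The \emph{direct sum} $\sigma\oplus\phi$ places the plot of $\phi$ to the right of and above that of $\sigma$. If $\tau_1>\tau_k$, no occurrence of $\tau$ can begin in $\sigma$ and end in $\phi$, so direct sums of $\tau$-avoiders avoid $\tau$. In that case $s_n^p\leq s_{pn}$ for all $p\geq1$, and \eqref{eq.L} gives
\begin{equation}\label{eq.sn}
 s_n\leq L^n .
\end{equation}

\section{Results and proofs}

Section \ref{sec-pairs} is independent of the two that follow it.

\subsection{Two patterns of length 3}\label{sec-pairs}

The pair $\{123,321\}$ has no avoiders of length 5 or more. Every other pair in $S_3$ is carried by reversal, complementation and inversion to one of the four below.

Let $n\geq3$. Choose $(p,q)$ uniformly from the set consisting of $(0,0)$ and the integer pairs with $1\leq p<q\leq n$. Let $X_1,\dots,X_{n-1}$ be independent and uniform on $\{0,1\}$. Put
\[
 D_n=n-\min(p,q-p),\qquad
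 T_n=n-1-\sum_{i=2}^{n-2}X_i+\sum_{i=2}^{n-1}X_{i-1}X_i,
\]
and let $R_{n-1}$ be the greatest number of consecutive zeros in $X_1\cdots X_{n-1}$. The sign $\eqd$ denotes equality in distribution, and $\Bin$ a binomial variable.

\begin{theorem}[{\cite[Theorem 2]{MY}}]\label{thm.pairs}
The following hold for a uniform element of $S_n(T)$.
\begin{itemize}
\item[(a)] If $T=\{132,321\}$, then $\LIS_n\eqd D_n$ and $\LDS_n\leq2$.
\item[(b)] If $T=\{132,231\}$, then $\LIS_n\eqd\LDS_n\eqd1+\Bin(n-1,1/2)$.
\item[(c)] If $T=\{132,123\}$, then $\LDS_n\eqd T_n$ and $\LIS_n\leq2$.
\item[(d)] If $T=\{132,213\}$, then $\LDS_n\eqd1+\Bin(n-1,1/2)$ and $\LIS_n\eqd1+R_{n-1}$.
\end{itemize}
\end{theorem}

One observation serves in all four cases.

\begin{lemma}[see \cite{Re}]\label{lem.runs}
If $\sigma$ avoids $132$, then the first entries of its runs decrease, and $\LDS_n(\sigma)$ is the number of runs.
\end{lemma}

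\begin{proof}
If $\sigma_i>\sigma_{i+1}$, an earlier entry below $\sigma_{i+1}$ would give a $132$. So each run starts below all earlier entries. On the other hand, a decreasing subsequence meets each run at most once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pairs}]
The two bounds by 2 restate the avoidance of $321$ and of $123$.

\medskip\noindent\textit{(a)}
By Lemma \ref{lem.runs}, a member of the class other than the identity has two runs, and the second starts with 1. The first run skips no value, since that value would come later and complete a $132$. Thus
\[
 \sigma=\underbrace{(q-p+1)\cdots q}_{p}\ \ \underbrace{1\cdots(q-p)}_{q-p}\ \ (q+1)\cdots n
\]
for a unique pair $1\leq p<q\leq n$, and all these permutations avoid $T$. A longest increasing subsequence omits the shorter of the two marked blocks. The identity corresponds to $(0,0)$.

\medskip\noindent\textit{(b)}
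Avoiding $T$ means that no entry has a smaller entry on each side. So each of $2,\dots,n$ is placed to the left of all smaller values or to the right of them all, and these $n-1$ choices are free. If $B$ values go left, then $\sigma$ decreases to $\sigma_{B+1}=1$ and increases afterwards. Hence $\LDS_n=1+B$ and $\LIS_n=1+(n-1-B)$.

\medskip\noindent\textit{(c)}
Avoiding $T$ means that no entry has two larger entries to its right. So each $\sigma_i$ with $i<n$ is either the largest ($X_i=1$) or the second largest ($X_i=0$) of the values not yet used, and these choices are free. Set $X_n=1$. Then $\sigma_i<\sigma_{i+1}$ exactly when $X_i=0$ and $X_{i+1}=1$. By Lemma \ref{lem.runs},
\begin{equation}\label{eq.T}
 \LDS_n=n-\sum_{i=1}^{n-1}(1-X_i)X_{i+1}=T_n .
\end{equation}

\noindent\textit{(d)}
If $\sigma_i<\sigma_{i+1}$, a value between the two would give a $213$ or a $132$. So the runs are intervals of values, and by Lemma \ref{lem.runs} they come in decreasing order. Conversely, every permutation of this form avoids $T$. It is determined by the indicators $X_i$ of the descents $\sigma_i>\sigma_{i+1}$, which are free. There are $1+\sum_{i<n}X_i$ runs, which gives $\LDS_n$. An increasing subsequence stays inside one run, and the longest run has $1+R_{n-1}$ entries.
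\end{proof}

\begin{remark}
The number $C$ of changes of symbol in $X_1\cdots X_{n-1}1$ is $\Bin(n-1,1/2)$. The changes alternate in direction and the last, if any, is from 0 to 1. So \eqref{eq.T} reads $T_n=n-\lceil C/2\rceil$. The asymptotic normality of $T_n$ therefore follows from that of the binomial law, without the central limit theorem for dependent variables used in \cite{MY}.
\end{remark}

\subsection{Patterns that begin with their largest entry}\label{sec-long}

\begin{theorem}[{\cite[Theorems 10 and 11]{MY}}]\label{thm.records}
Let $\tau\in S_k$ with $\tau_1=k$. Let $I_n=[a_n,b_n]$, where $a_n/n\to\alpha_1$, $b_n/n\to\alpha_2$ and $0\leq\alpha_1<\alpha_2\leq1$. If $0<\delta<(\alpha_2-\alpha_1)/L$, then
\[
 \limsup_{n\to\infty}|S_n(\tau;\LR_n[I_n]<\delta n)|^{1/n}<L .
\]
\end{theorem}

The idea is that a record can be inserted at any height, whereas only an existing record can be deleted. A family with few records therefore grows by a factor greater than $L$ with each insertion, and by \eqref{eq.sn} it must have been small to begin with.

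Fix an integer $a\geq0$. For integers $m\geq1$, $\ell\geq0$ and $n\geq a+m$, let $F(n,m,\ell)$ count the members of $S_n(\tau)$ having at most $\ell$ records with heights in $\{a+1,\dots,a+m\}$.

\begin{lemma}\label{lem.step}
If $\tau_1=k$, then
\[
 m\,F(n,m,\ell)\;\leq\;(\ell+1)\,F(n+1,m+1,\ell+1).
\]
\end{lemma}

\begin{proof}
Take $\sigma$ counted by $F(n,m,\ell)$ and $h\in\{a+1,\dots,a+m\}$. Let $w$ be the first entry of $\sigma$ that is at least $h$. Write $h-\frac12$ immediately before $w$, and relabel the values in order as $1,\dots,n+1$ to obtain $\sigma'$. (For example, $\sigma=21534$ and $h=3$ give $\sigma'=213645$.) The new entry is a record of height $h$. Its right neighbour is larger, so the other records are just those of $\sigma$. Thus $\sigma'$ has at most $\ell+1$ records with heights in $\{a+1,\dots,a+m+1\}$.

An occurrence of $\tau$ in $\sigma'$ would have to use the new entry. As this is a record and $\tau_1=k$, it would be the first and largest entry of the occurrence. Replacing it by its larger right neighbour would then give an occurrence in $\sigma$. So $\sigma'$ avoids $\tau$, and is counted by $F(n+1,m+1,\ell+1)$.

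Given $\sigma'$, there are at most $\ell+1$ possibilities for $h$, and deleting the entry $h$ recovers $\sigma$. Hence the map $(\sigma,h)\mapsto\sigma'$ is at most $(\ell+1)$-to-one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.records}]
Apply Lemma \ref{lem.step} $t$ times and then use \eqref{eq.sn}:
\begin{equation}\label{eq.iter}
 F(n,m,\ell)\;\leq\;\frac{\ell+1}{m}\cdot\frac{\ell+2}{m+1}\cdots\frac{\ell+t}{m+t-1}\;s_{n+t}
 \;\leq\;L^n\Big(\frac{L(\ell+t)}{m}\Big)^{t}.
\end{equation}
This bound does not involve $a$. Choose $\epsilon>0$ so that $\rho:=L(\delta+\epsilon)/(\alpha_2-\alpha_1)<1$. For large $n$, take $\{a+1,\dots,a+m\}=I_n\cap[n]$, $\ell=\lfloor\delta n\rfloor$ and $t=\lfloor\epsilon n\rfloor$. Then $m/n\to\alpha_2-\alpha_1$, so the $n$th root of the right side of \eqref{eq.iter} tends to $L\rho^\epsilon<L$.
\end{proof}

\begin{corollary}[{\cite[Corollary 13]{MY}}]
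If $\tau_1=k$, then $\liminf_{n\to\infty}\E_n^\tau(\LIS_n)/n\geq1/L$.
\end{corollary}

\begin{proof}
The records form an increasing subsequence. So \eqref{eq.L} and Theorem \ref{thm.records}, with $I_n=[1,n]$, give $\bP_n^\tau(\LIS_n\geq\delta n)\to1$ whenever $0<\delta<1/L$.
\end{proof}

\subsection{Rare regions}\label{sec-rare}

For $x\in[0,1]$, let $r^\uparrow(x)$ and $r^\downarrow(x)$ be the supremum and infimum of $\{y:(x,y)\in\G\}$.

\begin{theorem}[{\cite[Theorems 17 and 18]{MY}}]\label{thm.region}
Let $\tau\in S_k$ with $\tau_1>\tau_k$.
\begin{itemize}
\item[(a)] The set $\G$ is closed and contains the diagonal $y=x$. With each point $(x,y)$, it contains the convex hull of $(x,y)$, $(0,0)$ and $(1,1)$.
\end{itemize}
If moreover $\tau_1=k$, then the following hold.
\begin{itemize}
\item[(b)] Every $(x,y)\in\G$ satisfies $y\leq Lx$ and $1-x\leq L(1-y)$.
\item[(c)] We have $r^\uparrow(0)=0$, $r^\uparrow(1)=1$, and $r^\uparrow(x)\geq x$ for all $x$.
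\item[(d)] For $0\leq u<v\leq1$,
\[
 \frac1L\;\leq\;\frac{r^\uparrow(v)-r^\uparrow(u)}{v-u}\;\leq\;L .
\]
Thus $r^\uparrow$ is strictly increasing and Lipschitz, and its left and right derivatives lie in $[1/L,L]$ at every point.
\end{itemize}
\end{theorem}

In (d), one-sided derivatives are understood as limit points of difference quotients. The proof in \cite{MY} establishes the assertion in this same sense; neither argument shows that the quotients converge at every point.

\begin{proof}[Proof of Theorem \ref{thm.region}]
\textit{(a)} Put $N_n(i,j)=|S_n(\tau;\sigma_i=j)|$. By \eqref{eq.L}, the point $(x,y)$ is good if and only if
\begin{equation}\label{eq.good}
 \Big(\frac in,\ \frac jn,\ N_n(i,j)^{1/n}\Big)\longrightarrow(x,y,L)
\end{equation}
along some sequence of triples $(n,i,j)$ with $n\to\infty$. (For values of $n$ missed by the sequence, use a grid point nearest to $(nx,ny)$.) The possible limits of the left side as $n\to\infty$ form a closed set, as the limit points of any sequence do. Hence $\G$ is closed.

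Now assume \eqref{eq.good}, fix $\alpha,\beta>0$, and put $a=\lceil\alpha n\rceil$ and $b=\lceil\beta n\rceil$. Direct sums of three avoiders, of lengths $a$, $n$ and $b$, show that
\[
 s_a\,N_n(i,j)\,s_b\;\leq\;N_{a+n+b}(a+i,a+j)\;\leq\;L^{a+n+b}.
\]
The $(a+n+b)$th root of the left side tends to $L$. Therefore
\[
 \frac{(x,y)+\alpha(1,1)+\beta(0,0)}{1+\alpha+\beta}\in\G .
\]
These points are dense in the convex hull, which consequently lies in $\G$. Finally, $N_n(1,1)=s_{n-1}$ shows that $(0,0)$ is good, and for this point the hull is the diagonal.

\medskip\noindent\textit{(b)}
Suppose that $y>Lx$ and $(i_n/n,j_n/n)\to(x,y)$, and pick $\delta$ with $x<\delta<y/L$. If $\sigma_{i_n}=j_n$, then every record of height at most $j_n$ has location at most $i_n$. For large $n$ there are thus fewer than $\delta n$ such records. By Theorem \ref{thm.records} with $I_n=[1,j_n]$, the point $(x,y)$ is rare. This proves the first inequality.

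Reflecting all plots in the antidiagonal turns $\tau$ into a pattern that again starts with $k$ and has the same $L$. The good region is transformed by $(x,y)\mapsto(1-y,1-x)$. So the second inequality is the first one for the reflected pattern.

\medskip\noindent\textit{(c)}
Parts (a) and (b) give $x\leq r^\uparrow(x)\leq\min(Lx,1)$.

\medskip\noindent\textit{(d)}
Write $r=r^\uparrow$. Since $\G$ is closed, it contains $(u,r(u))$ and $(v,r(v))$. By (a), the segments from $(u,r(u))$ to $(1,1)$ and from $(0,0)$ to $(v,r(v))$ lie on or below the graph of $r$. Evaluating the first at $v$ and the second at $u$ gives the two inner inequalities in
\[
 \frac1L\;\leq\;\frac{1-r(u)}{1-u}\;\leq\;\frac{r(v)-r(u)}{v-u}\;\leq\;\frac{r(v)}{v}\;\leq\;L .
\]
The two outer inequalities are (b).
\end{proof}

It follows that the two boundary functions determine the good region.

\begin{corollary}[{\cite[Theorem 18]{MY}}]
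For every pattern $\tau$,
\[
 \G=\{(x,y)\in[0,1]^2:\ r^\downarrow(x)\leq y\leq r^\uparrow(x)\}.
\]
\end{corollary}

\begin{proof}
Reversing $\tau$ reflects $\G$ in the line $x=\frac12$, so we may assume $\tau_1>\tau_k$. By Theorem \ref{thm.region}(a), the vertical section of $\G$ at $x$ is closed, contains $(x,x)$, and contains the segment joining $(x,x)$ to any of its points. It is therefore a closed interval.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} R. Arratia. On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern. \emph{Electron. J. Combin.} 6 (1999), \#N1.

\bibitem{AtM} M. Atapour and N. Madras. Large deviations and ratio limit theorems for pattern-avoiding permutations. \emph{Combin. Probab. Comput.} 23 (2014), 161--200.

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. \emph{J. Amer. Math. Soc.} 12 (1999), 1119--1178.

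\bibitem{B} M. B\'ona. Strict inequalities for Stanley--Wilf limits. arXiv:2611.38547 (2026).

\bibitem{Bu} M. Bukata, R. Kulwicki, N. Lewandowski, L. Pudwell, J. Roth and T. Wheeland. Distributions of statistics over pattern-avoiding permutations. arXiv:1812.07112 (2018).

\bibitem{DHW} E. Deutsch, A. J. Hildebrand and H. S. Wilf. Longest increasing subsequences in pattern-restricted permutations. \emph{Electron. J. Combin.} 9(2) (2003), \#R12.

\bibitem{K} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4 (1963), 960--969.

\bibitem{KM} I. Kleiner and T. Mansour. Growth and record statistics of 1324-avoiding permutations. arXiv:2612.32004 (2026).

\bibitem{MP} N. Madras and L. Pehlivan. Large deviations for permutations avoiding monotone patterns. \emph{Electron. J. Combin.} 23(4) (2016), \#P4.36.

\bibitem{MY} N. Madras and G. Y{\i}ld{\i}r{\i}m. Longest monotone subsequences and rare regions of pattern-avoiding permutations. \emph{Electron. J. Combin.} 24(4) (2017), \#P4.13. Theorem numbers refer to arXiv:1608.06326.

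\bibitem{MaY} T. Mansour and G. Y{\i}ld{\i}r{\i}m. Permutations avoiding 312 and another pattern, Chebyshev polynomials and longest increasing subsequences. arXiv:1808.05430 (2018).

\bibitem{MT} A. Marcus and G. Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{Re} A. Reifegerste. On the diagram of 132-avoiding permutations. \emph{European J. Combin.} 24 (2003), 759--776.

\bibitem{SS} R. Simion and F. W. Schmidt. Restricted permutations. \emph{European J. Combin.} 6 (1985), 383--406.

\end{thebibliography}

\end{document}
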